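\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\begin{document}

\title{\textbf{\Large The asymptotic stability of converging Jeffery--Hamel flows at every Reynolds number}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the steady radial motion of a viscous fluid between two inclined walls. We prove that, in a convex sector, every such flow directed towards the vertex is asymptotically stable under planar perturbations of small energy, however large its flux. The same holds for strong converging flows in non-convex sectors and for diverging flows with a strictly concave profile. The proof uses a logarithmic variable, which turns the sector into a strip, and a weighted test function adapted to the velocity profile. Transverse Hardy inequalities then show that the linearised operator has a non-empty resolvent set, and scale invariance forces its whole spectrum onto the non-negative half-line.
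\end{abstract}

\section{Introduction}

We are concerned with the Navier--Stokes system
\begin{equation}\label{NS}
 u_t-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0
\end{equation}
in the planar sector $\Omega:=\{r>0,\ |\theta|<\alpha\}$ of half-angle $\alpha\in(0,\pi)$, with $u=0$ on the walls $\theta=\pm\alpha$. Jeffery~\cite{J} and Hamel~\cite{H} found that $U:=r^{-1}f(\theta)\,e_r$ is a steady solution whenever
\begin{equation}\label{JH}
 f''+4f+f^2=b\quad\mbox{in }I:=(-\alpha,\alpha),\qquad f(\pm\alpha)=0,
\end{equation}
for some constant~$b$. The flow is \emph{converging} if $f<0$ in~$I$ and \emph{diverging} if $f>0$ in~$I$. We put
$$
 M:=\max|f|,\qquad \kappa:=\frac{\pi}{2\alpha},
$$
so that $\alpha M$ is the usual Reynolds number. In each sector there is exactly one converging flow for every flux $\int_If$ below a threshold depending on~$\alpha$ \cite{BGLWX}. In particular, $M$ can be arbitrarily large.

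The question is whether $U$ is stable. Writing $u=U+w$, we obtain
\begin{equation}\label{pert}
 w_t-\Delta w+\dv(U\otimes w+w\otimes U+w\otimes w)+\nabla p=0,
 \qquad w(0)=w_0,
\end{equation}
where $w$ is solenoidal and vanishes on the walls. We take $w_0$ in~$H$, the closure of the solenoidal test fields in $L^2(\Omega)$. The norms of $L^2(\Omega)$ and $L^4(\Omega)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_4$. We call $U$ \emph{admissible} in each of the following cases:
\begin{itemize}
\item[(A)] $U$ is converging and $\alpha\le\pi/2$;
\item[(B)] $U$ is converging, $\alpha>\pi/2$ and $M\ge 4/\cos^2(\alpha/2)$;
\item[(C)] $U$ is diverging and $b<0$, that is, $f''<0$ on $\overline I$.
\end{itemize}
We shall prove:

\begin{Theorem}\label{Thm.main}
Let $U$ be admissible. There are $\eps,C>0$ such that, for every real $w_0\in H$ with $\|w_0\|\le\eps$, problem~\eqref{pert} has a unique global solution. It belongs to $C([0,\infty);H)$ and satisfies
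$$
 \sup_{t>0}\big(\|w(t)\|+t^{1/4}\|w(t)\|_4\big)\le C\|w_0\|,
 \qquad \lim_{t\to\infty}\|w(t)\|=0 .
$$
If $r^{1/2}w_0\in L^2(\Omega)$, then also $\|w(t)\|\le Ct^{-1/4}\|r^{1/2}w_0\|$.
\end{Theorem}

The class of solutions is specified in Section~\ref{Sec.pre}. It contains the usual energy class, so that any solution with finite energy and dissipation coincides with the one above.

The point of Theorem~\ref{Thm.main} is that no upper bound is imposed on the Reynolds number. This is so even in case~(C), since fixing $b<0$ and letting $M\to\infty$ gives sectors with $\alpha$ of order $M^{-1/2}$. The theorem rests on a description of the linearised operator~$L$.

\begin{Theorem}\label{Thm.lin}
Let $U$ be admissible. Then $\sigma(L)=[0,\infty)$ and $-L$ generates a bounded analytic semigroup $S(t)$ on~$H$. For $t>0$, $0\le\gamma\le3/2$, $w_0\in H$ and $F\in L^2(\Omega)^{2\times2}$,
\begin{align}
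 \|S(t)w_0\|+t^{1/4}\|S(t)w_0\|_4&\le C\,t^{-\gamma/2}\,\|r^\gamma w_0\|,\label{dec1}\\
 \|S(t)\dv F\|+t^{1/4}\|S(t)\dv F\|_4&\le C\,t^{-1/2}\,\|F\| .\label{dec2}
\end{align}
\end{Theorem}

Perturbations of these flows have been studied since the work of Dean~\cite{Dean}; see Eagles~\cite{E} for diverging channels, Fujimura~\cite{F} for converging ones, and \cite{BDZ,MD,HHH}. These works treat steady disturbances, or rely on nearly parallel approximations, formal expansions or computations in a truncated sector. The rigorous theory is mostly about the steady equations, at small flux~\cite{GPS} or, for converging channels, at small viscosity (Gao and Xin~\cite{GX}).

For the evolution in the infinite sector, the only stability criterion known to us is the classical energy criterion. It requires a small Reynolds number (see Section~\ref{Sec.slow}), like the theorem of Karch and Pilarczyk~\cite{KP} on Landau's jet. The difficulty is that $U$ is scale-invariant: the terms containing it are comparable with the Laplacian both at the vertex and at infinity.

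Our proof has two steps. First, we test the equation for the stream function~$\psi$ with a weighted multiple of $\psi/G$, where $G$ is an affine function of~$f$. Division by the velocity profile is a device from the steady boundary layer theory of Guo and Iyer~\cite{GI}, applied to the stream function by Gao and Zhang~\cite{GZ}. We combine it with Kondrat'ev's logarithmic variable~\cite{Ko}. The resulting pairing is not symmetric, so it provides no Lyapunov functional, and it controls the resolvent only on the real axis. Second, we show that this is enough, because an isolated eigenvalue is incompatible with invariance under dilations. This step is akin to the argument of Aguilar and Combes~\cite{AC}.

Section~\ref{Sec.pre} introduces the function spaces, and Section~\ref{Sec.slow} recalls the energy criterion. Theorem~\ref{Thm.lin} is proved in Section~\ref{Sec.lin}, which is the core of the paper. Theorem~\ref{Thm.main} is deduced in Section~\ref{Sec.nl}. We close with an interpretation and some open questions.

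\section{Preliminaries}\label{Sec.pre}

Functions are complex-valued in the linear theory, and the inner product $(\cdot,\cdot)$ of $L^2(\Omega)$ is linear in its first argument. The letters $C$ and $\delta$ denote positive constants which may depend on~$U$ and change from line to line.

Since $\Omega$ is simply connected, the solenoidal test fields form the space
$$
 \cD:=\{\nabla^\perp\psi \mid \psi\in C_0^\infty(\Omega)\},
 \qquad \nabla^\perp:=(\partial_2,-\partial_1).
$$
The Poincar\'e inequality $\int_I|q'|^2\ge\kappa^2\int_I|q|^2$, applied on each arc, gives the Hardy inequality
\begin{equation}\label{Hardy}
 \kappa^2\int_\Omega h(r)\,\frac{|v|^2}{r^2}\le\int_\Omega h(r)\,|\nabla v|^2,
 \qquad v\in C_0^\infty(\Omega),
\end{equation}
for every radial weight $h\ge0$.

Fix a smooth concave function $\varrho(r)$ that equals $r$ on $[0,1]$ and is constant on $[3,\infty)$. It is comparable with $\min\{r,1\}$, and $0\le r\varrho'\le\varrho$. Let $X_\pm$ be the closure of~$\cD$ in the norm
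$$
 \|w\|_\pm^2:=\int_\Omega\varrho^{\pm1}\big(|\nabla w|^2+|w|^2\big),
$$
and let $V$ be its closure in $H^1(\Omega)$. By~\eqref{Hardy}, we have continuous dense embeddings
$$
 X_-\subset V\subset X_+\subset H\subset X_-^*,
$$
where the star denotes the antidual. For a smooth function $m$ on~$\Omega$ we set
$$
 N_m\nabla^\perp\psi:=\nabla^\perp(m\psi).
$$

\begin{Lemma}\label{Lem.spaces}
\emph{(i)} $X_+$ is continuously embedded in $L^4(\Omega)$.

\emph{(ii)} The norm $K(w):=\|\varrho^{1/2}(1+r)^{-1}w\|$ is compact with respect to $\|\cdot\|_+$.

\emph{(iii)} If $|m|\ge\delta\varrho$ and $|\nabla^jm|\le C\varrho\,r^{-j}$ for $j=0,1,2$, then $N_m$ extends to an isomorphism of $X_+$ onto~$X_-$.
\end{Lemma}
\begin{proof}
(i) On $\Omega_n:=\Omega\cap\{2^{-n-1}<r<2^{-n}\}$ the rescaled Sobolev inequality gives $\|w\|_{L^4(\Omega_n)}^2\le C\int_{\Omega_n}r\,(|\nabla w|^2+r^{-2}|w|^2)$. Sum over $n\ge0$ and use~\eqref{Hardy}. For $r>1$ use $H^1\subset L^4$.

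(ii) By~\eqref{Hardy}, the regions $r<1/n$ and $r>n$ contribute at most $Cn^{-2}\|w\|_+^2$ to $K(w)^2$. Rellich's theorem applies in between.

(iii) We have $|\nabla^j(m\psi)|\le C\varrho\sum_{i\le j}r^{i-j}|\nabla^i\psi|$ for $j=1,2$, so $N_m$ is bounded by~\eqref{Hardy}. The same argument, with $\varrho^{-1}$ in place of $\varrho$, applies to $N_{1/m}$.
\end{proof}

The form
$$
 a(w,z):=(\nabla w,\nabla z)-(U\otimes w+w\otimes U,\nabla z)
$$
is bounded on $X_+\times X_-$, again by~\eqref{Hardy}. It defines a bounded operator $\cL:X_+\to X_-^*$. The operator $L$ of Theorem~\ref{Thm.lin} is its restriction to
$$
 D(L):=\{w\in X_+\mid\cL w\in H\}\supset\cD .
$$
For $F\in L^2(\Omega)^{2\times2}$ we regard $\dv F$ as the element $z\mapsto-(F,\nabla z)$ of~$X_-^*$.

By a \emph{solution} of~\eqref{pert} on $(0,T)$ we mean a real field
$$
 w\in L^2(0,T;X_+)\cap L^4((0,T)\times\Omega)
$$
such that $w'+\cL w=-\dv(w\otimes w)$ and $w(0)=w_0$. By density, this is the usual weak formulation with test fields from~$\cD$. The initial condition makes sense because $w'\in L^2(0,T;X_-^*)$. By Ladyzhenskaya's inequality, our class contains the energy class $L^\infty(0,T;H)\cap L^2(0,T;V)$.

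Finally, let $U$ be converging or diverging and put $g:=|f|$. A solution of the autonomous equation~\eqref{JH} is symmetric about each of its critical points. Hence $g$ is even, strictly decreasing on $[0,\alpha]$, and $c:=-g''(0)>0$. For a converging flow,
\begin{equation}\label{g}
 g''=g^2-4g-b,\qquad c=b+4M-M^2 .
\end{equation}
Here $g''$ is a convex function of $g$, so $g''<0$ on $\overline I$ if $b>0$. In case~(B) we have $M\ge8$ and therefore $b>M(M-4)\ge32$. Thus $g''<0$ on~$\overline I$ for all admissible flows except those of type~(A) with $b\le0$.

\section{The slow flows}\label{Sec.slow}

For comparison, we recall what is obtained by testing~\eqref{pert} with $w$ itself.

\begin{Proposition}\label{Prop.slow}
For every $w\in V$ we have $\re a(w,w)\ge(1-M/\kappa)\|\nabla w\|^2$.
\end{Proposition}
\begin{proof}
The term $(U\cdot\nabla w,w)$ is purely imaginary. The other term containing~$U$ is at most $M\|w/r\|\,\|\nabla w\|$ in modulus, and we apply~\eqref{Hardy}.
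\end{proof}

So the energy of a perturbation decreases if $\alpha M<\pi/2$. For large Reynolds numbers we need another test function.

\section{The linearised problem}\label{Sec.lin}

Throughout this section $U$ is admissible.

\subsection{From the sector to a strip}

Let $w=\nabla^\perp\psi$ and $z=\nabla^\perp\phi$ belong to~$\cD$. The vorticities of $w$ and $U$ are $-\Delta\psi$ and $-f'/r^2$. Integrating by parts, we find
$$
 a(w,z)=\int_\Omega\Big(\Delta^2\psi-\frac fr\,\partial_r\Delta\psi
 +\frac{2f'}{r^4}\,\partial_\theta\psi+\frac{f''}{r^3}\,\partial_r\psi\Big)\bar\phi .
$$
The operator in the bracket maps $r^\nu\varphi(\theta)$ to $r^{\nu-4}\Lambda_\nu\varphi$, where
\begin{multline*}
 \Lambda_\nu\varphi:=\varphi''''+\big(\nu^2+(2-\nu)^2\big)\varphi''+\nu^2(2-\nu)^2\varphi\\
 +(2-\nu)f\,(\varphi''+\nu^2\varphi)+2f'\varphi'+\nu f''\varphi .
\end{multline*}
Consider a function, positive on $\overline I$, of the form
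$$
 G:=k+lf,\qquad k>0,\quad l\in\{-1,0,1\}.
$$
Write $\psi=r^{1/2}G(\theta)\,v(\log r,\theta)$, so that $v\in C_0^\infty(\Real\times I)$. Let $q_\omega$ be the unitary Fourier transform of $v$ in its first variable. By Plancherel's theorem,
\begin{equation}\label{Planch}
 \re a(w,N_{r/G}w)=\int_\Real Q_\omega[q_\omega]\,d\omega,
 \qquad
 Q_\omega[q]:=\re\int_I\Lambda_{\frac12+i\omega}(Gq)\,\bar q .
\end{equation}

\begin{Lemma}\label{Lem.id}
Let $q\in C_0^\infty(I)$ and $J:=\im(q'\bar q)$. Then
\begin{multline}\label{id}
 Q_\omega[q]=\int_I\Big(G|q''|^2+(P_1+2\omega^2G)|q'|^2\\
 +(P_0+\omega^2P_2+\omega^4G)|q|^2+(2l-k)\,\omega f'J\Big),
\end{multline}
where
\begin{align*}
 P_1&:=-2G''-\tfrac52G-\tfrac32fG,\\
 P_0&:=\tfrac14kf''-\tfrac34G''+\tfrac9{16}G+\tfrac38fG,\\
 P_2&:=-G''+\tfrac12G-\tfrac12fG .
\end{align*}
\end{Lemma}
\begin{proof}
Put $\varphi:=Gq$. For any smooth real $h$, integration by parts gives
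\begin{align*}
 \re\int\varphi''''\bar q&=\int\big(G|q''|^2-2G''|q'|^2+\tfrac12G''''|q|^2\big),\\
 \int h\varphi''\bar q&=\int\big(-hG|q'|^2+\tfrac12(hG''+h''G)|q|^2+i(hG'-h'G)J\big),\\
 \re\int2f'\varphi'\bar q&=\int(f'G'-f''G)|q|^2 .
\end{align*}
We use the second formula with $h=1$ and with $h=f$, noting that
$$
 fG'-f'G=-kf',\qquad fG''+f''G=(2G-k)f''.
$$
Differentiating~\eqref{JH} twice, we get
$$
 \tfrac12G''''=-2G''-f'G'-(G-k)f''.
$$
Finally, for $\nu=\frac12+i\omega$,
\begin{gather*}
 \nu^2+(2-\nu)^2=\tfrac52-2\omega^2-2i\omega,\qquad
 \re\big[\nu^2(2-\nu)\big]=\tfrac38-\tfrac12\omega^2,\\
 \re\big[\nu^2(2-\nu)^2\big]=\tfrac9{16}+\tfrac12\omega^2+\omega^4 .
\end{gather*}
On adding the contributions, the terms $f'G'$ and $f''G$ cancel and~\eqref{id} remains.
\end{proof}

\subsection{Transverse Hardy inequalities}

The coefficient $P_0$ is negative in the middle of the channel for fast converging flows. To compensate for it we use the forms
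$$
 E_h[q]:=\int_I\big(h|q'|^2-\tfrac12h''|q|^2\big),\qquad q\in C_0^\infty(I).
$$

\begin{Lemma}\label{Lem.Hardy}
In case \emph{(A)} with $b>0$ we have $E_g[q]\ge\frac12\int g|q|^2$. In cases \emph{(B)} and \emph{(C)} we have $E_g[q]\ge\frac14\int g|q|^2$.
\end{Lemma}
\begin{proof}
(A) The function $W:=g'\cos\kappa\theta+\kappa g\sin\kappa\theta$ vanishes at $0$ and at $\alpha$, and
$$
 W'=(\kappa^2-4+g-b/g)\,g\cos\kappa\theta .
$$
The bracket decreases on $(0,\alpha)$, so $W\ge0$ there. Hence $|g'|/g\le\kappa|\tan\kappa\theta|$ on~$I$. With $\phi:=g^{1/2}q$ it follows that
\begin{align*}
 E_g[q]=\int\Big(|\phi'|^2-\frac{g'^2}{4g^2}|\phi|^2\Big)
 &\ge\int\Big(|\phi'|^2-\frac{\kappa^2}4\tan^2(\kappa\theta)|\phi|^2\Big)\\
 &=\int\Big|\phi'+\frac\kappa2\tan(\kappa\theta)\phi\Big|^2+\frac{\kappa^2}2\int|\phi|^2 ,
\end{align*}
and $\kappa\ge1$.

(B) Let $\chi(y):=b+4y-y^2$, so that $-g''=\chi(g)$ and $g'^2=2\int_g^M\chi$. Since $\chi(M)>0$,
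$$
 \chi(g)\ge\chi(g)-\chi(M)\ge(M-g)(M-4).
$$
Moreover $\chi(y)\le2\chi(g)$ for $y\ge g$. Indeed, $\chi$ decreases on $[2,\infty)$, while for $g<2$ we have $\chi(y)\le b+4\le2b\le2\chi(g)$. Consequently,
$$
 g'^2\le4(M-g)\chi(g)\le\frac{4g''^2}{M-4}\le\frac{g''^2}{\tan^2(\alpha/2)} .
$$
The function $h:=\frac12\tan(\theta/2)$ therefore satisfies $|g'h|\le-\frac12g''$, and $h'-h^2=\frac14$. Thus
$$
 E_g[q]=\int g|q'+hq|^2+\int\big(\tfrac14g+g'h-\tfrac12g''\big)|q|^2\ge\tfrac14\int g|q|^2 .
$$

(C) Here $-g''\ge4g$ by~\eqref{JH}.
\end{proof}

\subsection{Positivity of the transverse forms}

The next statement is where the particular form of the flow is used.

\begin{Proposition}\label{Prop.trans}
There are $G$ as above and $\delta>0$ such that, for all $q\in C_0^\infty(I)$ and $\omega\in\Real$,
\begin{align}
 Q_\omega[q]&\ge\delta\int\big(|q''|^2+\omega^4|q|^2\big),\label{T1}\\
 E_G[q]-\tfrac14\int G|q|^2&\ge\delta\int|q'|^2 .\label{T2}
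\end{align}
\end{Proposition}
\begin{proof}
\emph{Concave profiles.} Suppose that $g''<0$ on $\overline I$. We take $G=k+g$, with a small $k>0$ to be fixed. By Lemma~\ref{Lem.Hardy}, the left-hand side of~\eqref{T2} is at least $k(1-\frac1{4\kappa^2})\int|q'|^2$. This proves~\eqref{T2}, as $\kappa>\frac12$.

Let $P_i^0$ be the value of $P_i$ at $k=0$. We claim that, for some $\delta_0>0$,
\begin{equation}\label{claim}
 P_2^0\ge2g+\delta_0,\qquad
 \Pi[q]:=\int\big(P_1^0|q'|^2+P_0^0|q|^2\big)\ge\delta_0\int|q'|^2 .
\end{equation}
In case (C) this is immediate, because
$$
 P_1^0=2|b|+\tfrac{11}2g+\tfrac12g^2,\qquad P_0^0>0,\qquad
 P_2^0=|b|+\tfrac92g+\tfrac12g^2 .
$$
For a converging flow we eliminate $g^2$ by means of~\eqref{g}:
\begin{gather*}
 P_1^0=-\tfrac12g''+\tfrac72g+\tfrac32b,\qquad
 P_0^0=-\tfrac98g''-\tfrac{15}{16}g-\tfrac38b,\\
 P_2^0=-\tfrac12g''+\tfrac52g+\tfrac12b .
\end{gather*}
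Since $b>0$, the first part of~\eqref{claim} follows, and
$$
 \Pi[q]\ge\tfrac32b\int\big(|q'|^2-\tfrac14|q|^2\big)+\tfrac94E_g[q]-\tfrac{15}{16}\int g|q|^2 .
$$
In case (A), Lemma~\ref{Lem.Hardy} gives $\Pi[q]\ge\frac98b\int|q'|^2$. In case (B) it gives
$$
 \Pi[q]\ge\tfrac32b\int|q'|^2-\tfrac38(b+M)\int|q|^2
 \ge\frac{3\,[(4\kappa^2-1)b-M]}{8\kappa^2}\int|q'|^2 .
$$
The last constant is positive. Indeed, $b>M(M-4)\ge4M\tan^2(\alpha/2)$ and, for $\pi/2<\alpha<\pi$,
$$
 4\kappa^2-1\ge\tfrac2\pi(\pi-\alpha)\ge\cot(\alpha/2)\ge\cot^2(\alpha/2).
$$
So~\eqref{claim} holds.

Since $f'=\pm G'$ and $J'=\im(q''\bar q)$, the contribution of the last term in~\eqref{id} is bounded in modulus by
$$
 (2+k)|\omega|\int G|q''||q|\le\tfrac12\int G|q''|^2+\tfrac12(2+k)^2\omega^2\int G|q|^2 .
$$
We have $P_i=P_i^0+O(k)$ uniformly on $I$. By~\eqref{claim} and the Poincar\'e inequality, we can fix $k$ so small that
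$$
 P_2\ge\tfrac12(2+k)^2G,\qquad \int\big(P_1|q'|^2+P_0|q|^2\big)\ge0
$$
for all $q$. Then~\eqref{T1} holds with $\delta=k/2$.

\smallskip
\emph{The remaining profiles.} Now let $U$ be of type (A) with $b\le0$. We take $G=1$, for which~\eqref{T2} is the Poincar\'e inequality. From $c>0$ and~\eqref{g} we get $M<4$ and $|b|<4$. The function $y:=M-g$ satisfies $y(0)=y'(0)=0$ and
$$
 y''=c+(2M-4)y-y^2\le c+4y .
$$
Hence $M=y(\alpha)\le\frac c4(\cosh\pi-1)\le\frac83c$, since $\cosh\pi<11.6$. The quantity $\frac14g''+\frac38g$ is a convex function of $g\in[0,M]$. Its values at the end-points are $|b|/4<1$ and $\frac38M-\frac14c\le\frac9{32}M<\frac98$. Therefore
$$
 P_0\ge\tfrac9{16}-\tfrac98,\qquad P_1\ge-\tfrac52,\qquad P_2=\tfrac12(1+g).
$$
Put $Y:=q''+\frac54q$, so that $\int|Y|^2=\int(|q''|^2-\frac52|q'|^2+\frac{25}{16}|q|^2)$. Using $\int|q'|^2\ge\int|q|^2$ in the term $2\omega^2|q'|^2$ of~\eqref{id}, we obtain
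$$
 Q_\omega[q]\ge\int\Big(|Y|^2-\tfrac{17}8|q|^2+\tfrac12(5+g)\,\omega^2|q|^2+\omega^4|q|^2+\omega g'J\Big).
$$
Here $\int g'J=-\im\int(g-\frac{17}{10})Y\bar q$. Since $(g-\frac{17}{10})^2\le\frac35(5+g)$ for $0\le g\le4$,
$$
 \Big|\omega\int g'J\Big|\le\int\Big(\tfrac3{10}|Y|^2+\tfrac12(5+g)\,\omega^2|q|^2\Big).
$$
The function $q'$ has mean zero and extends to a smooth $\pi$-periodic function. Wirtinger's inequality thus gives $\int|q''|^2\ge4\int|q'|^2$. It follows that $\int|Y|^2\ge\frac{49}{16}\int|q|^2$ and $\int|Y|^2\ge\frac38\int|q''|^2$. We conclude that
$$
 Q_\omega[q]\ge\Big(\frac7{10}-\frac{34}{49}\Big)\int|Y|^2+\omega^4\int|q|^2 .
$$
The constant in the bracket equals $\frac3{490}$, and~\eqref{T1} follows.
\end{proof}

From now on $G$ is the function given by Proposition~\ref{Prop.trans}.

\begin{Corollary}\label{Cor.sector}
For every $w\in\cD$,
\begin{equation}\label{S}
 \re a(w,N_{r/G}w)\ge\delta\int_\Omega r|\nabla w|^2,
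 \qquad
 \re(w,N_{\varrho/G}w)\ge\delta\int_\Omega\varrho|w|^2 .
\end{equation}
\end{Corollary}
\begin{proof}
The first inequality follows from~\eqref{Planch} and~\eqref{T1}, because
$$
 \int_\Omega r|\nabla w|^2\le C\|v\|^2_{H^2(\Real\times I)}
 \le C\int_\Real\int_I\big(|q_\omega''|^2+\omega^4|q_\omega|^2\big)\,d\theta\,d\omega .
$$
For the second, write $w=\nabla^\perp\psi$ and $\psi=G(\theta)\,q(r,\theta)$. Since $0\le r\varrho'\le\varrho$,
$$
 \re\big[\partial_r\psi\,\partial_r(\varrho\bar q)\big]
 \ge\varrho\,G\Big|\partial_rq+\frac{\varrho'}{2\varrho}q\Big|^2-\frac{\varrho}{4r^2}G|q|^2 .
$$
Also $\re\int_I\partial_\theta\psi\,\partial_\theta\bar q=E_G[q(r,\cdot)]$. By~\eqref{T2},
$$
 \re(w,N_{\varrho/G}w)\ge\delta\int_\Omega\varrho\,
 \Big(\Big|\partial_rq+\frac{\varrho'}{2\varrho}q\Big|^2+\frac{|\partial_\theta q|^2}{r^2}\Big).
$$
The last term controls $\int\varrho\,r^{-2}|q|^2$, so the right-hand side controls $\int\varrho|\nabla\psi|^2$.
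\end{proof}

\subsection{The resolvent}

Let $\Sigma:=\Com\setminus(-\infty,0]$. For $\mu>0$, the dilation $(D_\mu w)(x):=\mu\,w(\mu x)$ is unitary on~$H$. It is an automorphism of $X_+$, $X_-$ and $X_-^*$, with norms growing at most polynomially in $\mu+\mu^{-1}$. The homogeneity of $U$ gives
\begin{equation}\label{scale}
 \mu^2\lambda+\cL=\mu^2\,D_\mu(\lambda+\cL)D_\mu^{-1} .
\end{equation}

\begin{Proposition}\label{Prop.res}
For every $\lambda\in\Sigma$, the operator $\lambda+\cL:X_+\to X_-^*$ is an isomorphism.
\end{Proposition}
\begin{proof}
We begin with a localisation formula. Let $m_0$ be either $r/G$ or $1$. Let $\eta(r)$ be smooth, real and constant on $(0,1]$, with $m_0|\eta^{(j)}|^2\le C\varrho\,r^{-2j}$ for $j=0,1,2$. Then, for $w=\nabla^\perp\psi\in\cD$,
\begin{equation}\label{loc}
\begin{aligned}
 a(w,N_{\eta^2m_0}w)&=a(N_\eta w,N_{m_0}N_\eta w)+O\big(\|w\|_+K(w)\big),\\
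 \int m_0|\nabla N_\eta w|^2&=\int m_0\eta^2|\nabla w|^2+O\big(\|w\|_+K(w)\big).
\end{aligned}
\end{equation}
Indeed, by the Leibniz rule the errors consist of terms containing a derivative of~$\eta$. Each is supported in $r\ge1$ and bounded by $Cr^{i+j-4}|\nabla^i\psi||\nabla^j\psi|$ with $i\le1$ and $j\le2$. It remains to apply~\eqref{Hardy}.

\smallskip
\emph{Step 1: large real $\lambda$.} Apply~\eqref{loc} with $m_0=r/G$ and $\eta=(\varrho/r)^{1/2}$. By~\eqref{S}, for $\lambda>0$,
$$
 \re\big\langle(\lambda+\cL)w,N_{\varrho/G}w\big\rangle
 \ge\delta\int\varrho\big(|\nabla w|^2+\lambda|w|^2\big)-C\|w\|_+K(w).
$$
Since $K(w)^2\le\int\varrho|w|^2$, this form is coercive on $X_+$ when $\lambda$ is large. By the Lax--Milgram theorem and Lemma~\ref{Lem.spaces}(iii), $\lambda+\cL$ is then an isomorphism.

\smallskip
\emph{Step 2: the Fredholm property.} Fix $\lambda=|\lambda|e^{2i\beta}\in\Sigma$ with $|\beta|<\pi/2$. Take smooth real functions $\eta_0(r),\eta_1(r)$ with $\eta_0^2+\eta_1^2=1$, $\eta_0=1$ for $r\le1$ and $\eta_1=1$ for $r\ge2$. The function
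$$
 m:=\eta_0^2\,r/G+e^{i\beta}\eta_1^2
$$
has $\re m\ge\delta\varrho$ and satisfies the hypotheses of Lemma~\ref{Lem.spaces}(iii). Apply~\eqref{loc} to its two summands. As $\eta_1$ is supported in $r\ge1$, the terms containing $U$ in $a(N_{\eta_1}w,N_{\eta_1}w)$ are $O(\|w\|_+K(w))$. Hence, by~\eqref{S},
$$
 \re a(w,N_mw)\ge\int\big(\delta r\eta_0^2+\eta_1^2\cos\beta\big)|\nabla w|^2-C\|w\|_+K(w).
$$
Moreover $m=e^{i\beta}$ for $r\ge2$, so that, by~\eqref{Hardy},
$$
 \re\big[\lambda\,(w,N_mw)\big]\ge|\lambda|\cos\beta\int_{r>2}|w|^2-C_\lambda K(w)^2 .
$$
Altogether,
$$
 \re\big\langle(\lambda+\cL)w,N_mw\big\rangle\ge\delta_\lambda\|w\|_+^2-C_\lambda K(w)^2 .
$$
By Lemma~\ref{Lem.spaces}(ii), $N_m^*(\lambda+\cL)$ is a compact perturbation of an isomorphism. So $\lambda+\cL$ is a Fredholm operator.

\smallskip
\emph{Step 3: dilations.} A holomorphic family of Fredholm operators on a connected open set that is invertible at one point is invertible outside a discrete subset \cite[Sec.~XI.8]{GGK}. By Steps 1 and 2, the set of $\lambda\in\Sigma$ for which $\lambda+\cL$ is not invertible is therefore discrete. By~\eqref{scale}, it is also a union of rays. Hence it is empty.
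\end{proof}

\subsection{Bounds on the semigroup}

\begin{proof}[Proof of Theorem~\ref{Thm.lin}]
For $\lambda\in\Sigma$, the restriction of $(\lambda+\cL)^{-1}$ to $H$ is a bounded inverse of $\lambda+L$. Hence $L$ is closed and $\sigma(L)\subset[0,\infty)$. The opposite inclusion is given by the usual singular sequences $\nabla^\perp[e^{i\xi\cdot x}\phi(x/n)]$, with $\phi\in C_0^\infty(\Omega)$ and $\xi\ne0$, on whose supports $U$ and $\nabla U$ tend to zero.

By~\eqref{scale} with $\mu=|\lambda|^{1/2}$,
\begin{equation}\label{res}
 (\lambda+\cL)^{-1}=\mu^{-2}D_\mu\big(\lambda/|\lambda|+\cL\big)^{-1}D_\mu^{-1}.
\end{equation}
The middle factor is uniformly bounded from $X_-^*$ to $X_+$ for $|\arg\lambda|\le3\pi/4$. In this sector we thus have $\|(\lambda+L)^{-1}\|_{H\to H}\le C/|\lambda|$. As $L$ is densely defined, $-L$ generates a bounded analytic semigroup
$$
 S(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}(\lambda+\cL)^{-1}\,d\lambda,
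$$
where $\Gamma$ is the boundary of $\{|\lambda|>1,\ |\arg\lambda|<3\pi/4\}$, oriented upwards. By~\eqref{res}, the norm of $(\lambda+\cL)^{-1}:X_-^*\to X_+$ grows at most polynomially along~$\Gamma$. The integral therefore extends $S(t)$ to a bounded operator from $X_-^*$ to $X_+\subset H\cap L^4(\Omega)$, depending continuously on $t>0$.

By~\eqref{Hardy} we have $\|\varrho^{-3/2}z\|\le C\|z\|_-$. Hence
$$
 \|w_0\|_{X_-^*}\le C\|\varrho^{3/2}w_0\|\le C\|r^\gamma w_0\|,
 \qquad \|\dv F\|_{X_-^*}\le C\|F\| .
$$
This proves \eqref{dec1} and~\eqref{dec2} for $t=1$. The general case follows from $S(t)=D_\mu S(1)D_\mu^{-1}$ with $\mu=t^{-1/2}$.
\end{proof}

\section{The nonlinear problem}\label{Sec.nl}

We first identify weak solutions of the linear problem with those given by the semigroup. Write $\|\cdot\|_{L^p_{t,x}}$ for the norm of $L^p((0,\infty)\times\Omega)$.

\begin{Lemma}\label{Lem.Duh}
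Let $w_0\in H$ and $F\in L^2_{t,x}$. For every finite $T$, the problem $w'+\cL w=\dv F$, $w(0)=w_0$, has exactly one solution in $L^2(0,T;X_+)$. For almost every~$t$,
\begin{equation}\label{Duh}
 w(t)=S(t)w_0+\int_0^tS(t-\tau)\dv F(\tau)\,d\tau ,
\end{equation}
and $\|w\|_{L^4_{t,x}}\le C\big(\|w_0\|+\|F\|_{L^2_{t,x}}\big)$.
\end{Lemma}
\begin{proof}
Put $Z:=(1+\cL)^{-1}$. If $w$ is a solution, then $y:=Zw$ belongs to $H^1(0,T;H)\cap L^2(0,T;D(L))$ and satisfies $y'+Ly=Z\dv F$. Thus $y$ is given by Duhamel's formula. Since $Z$ is injective and commutes with $S(t)$, we obtain~\eqref{Duh} and hence uniqueness.

For existence, let first $w_0=0$. For $\mu\ge1$ we have $\|D_\mu w\|_+\le\mu\|w\|_+$, and $D_\mu^{-1}\dv=\mu\dv D_\mu^{-1}$. By~\eqref{res}, the operators $(\lambda+\cL)^{-1}\dv:L^2(\Omega)\to X_+$ are therefore uniformly bounded for $\re\lambda\ge1$. Apply them to the Laplace transform of~$F$. The Paley--Wiener theorem yields a function $w$ with $e^{-t}w\in L^2(\Real;X_+)$ which vanishes for $t<0$ and solves the equation on~$\Real$, with $F$ extended by zero. It is continuous in $X_-^*$, so $w(0)=0$. The $L^4$ bound follows from~\eqref{dec2} and~\eqref{Duh}, because convolution with $|t|^{-3/4}$ maps $L^2(\Real)$ to $L^4(\Real)$ by the Hardy--Littlewood--Sobolev inequality.

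In general, let $v$ be the solution of the Stokes problem with initial value~$w_0$. Its energy identity, Ladyzhenskaya's inequality and~\eqref{Hardy} give
$$
 \|v\|_{L^4_{t,x}}+\|U\otimes v\|_{L^2_{t,x}}\le C\|w_0\| .
$$
We construct $w-v$ by the previous case, with $F-U\otimes v-v\otimes U$ in place of~$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
We use Kato's iteration~\cite{Ka}. Let $\mathcal E$ be the Banach space of real fields $w\in C((0,\infty);L^4(\Omega))\cap L^4_{t,x}$ such that $t^{1/4}\|w(t)\|_4$ tends to zero both as $t\to0$ and as $t\to\infty$, with the norm
$$
 \|w\|_{\mathcal E}:=\sup_{t>0}t^{1/4}\|w(t)\|_4+\|w\|_{L^4_{t,x}} .
$$
By~\eqref{dec1} and Lemma~\ref{Lem.Duh}, $\|S(\cdot)w_0\|_{\mathcal E}\le C\|w_0\|$. The two limits vanish when $w_0\in\cD$: the first because $S(t)w_0$ stays bounded in $D(L)\subset L^4(\Omega)$, the second by~\eqref{dec1} with $\gamma=1$. By density, $S(\cdot)w_0\in\mathcal E$ for every real $w_0\in H$. In the same way, $\|S(t)w_0\|\to0$ as $t\to\infty$.

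For $v,w\in\mathcal E$ put
$$
 B(v,w)(t):=-\int_0^tS(t-\tau)\dv(v\otimes w)(\tau)\,d\tau,
 \qquad n(\tau):=\tau^{1/2}\|v(\tau)\|_4\|w(\tau)\|_4 .
$$
The substitution $\tau=ts$ and~\eqref{dec2} give
\begin{equation}\label{bil}
 \|B(v,w)(t)\|+t^{1/4}\|B(v,w)(t)\|_4\le C\int_0^1(1-s)^{-3/4}s^{-1/2}\,n(ts)\,ds .
\end{equation}
By dominated convergence, $B(v,w)$ is continuous for $t>0$ with values in $H\cap L^4(\Omega)$, and~\eqref{bil} tends to zero as $t\to0$ and as $t\to\infty$. Together with Lemma~\ref{Lem.Duh}, this shows that $B$ is a bounded bilinear map on~$\mathcal E$.

For small $\eps$, the iteration of $w\mapsto S(\cdot)w_0+B(w,w)$, started at zero, therefore converges in a ball of radius $C\|w_0\|$ in $\mathcal E$. By Lemma~\ref{Lem.Duh} the limit $w$ is a global solution. Its continuity in $H$, its bound and its decay follow from~\eqref{bil} and the properties of $S(t)w_0$ established above.

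Suppose that $r^{1/2}w_0\in L^2(\Omega)$, and put $[w]:=\sup_{t>0}t^{1/2}\|w(t)\|_4$. By~\eqref{dec1}, $[S(\cdot)w_0]\le C\|r^{1/2}w_0\|$. Since $n(\tau)\le\tau^{-1/4}\|v\|_{\mathcal E}[w]$, estimate~\eqref{bil} gives $[B(v,w)]\le C\|v\|_{\mathcal E}[w]$. After reducing $\eps$, all the iterates, and hence their limit, satisfy $[w]\le C\|r^{1/2}w_0\|$. The bound on $\|w(t)\|$ now follows from \eqref{dec1} and~\eqref{bil}.

Finally, let two solutions $w,\tilde w$ with the same initial value agree up to a time $t_0\ge0$. Apply Lemma~\ref{Lem.Duh} to $d:=w-\tilde w$, with $F=-d\otimes w-\tilde w\otimes d$ cut off at a time $t_1>t_0$. In the norm of $L^4((t_0,t_1)\times\Omega)$ we obtain
$$
 \|d\|_{L^4}\le C\big(\|w\|_{L^4}+\|\tilde w\|_{L^4}\big)\|d\|_{L^4}.
$$
Thus $d=0$ up to $t_1$ if $t_1-t_0$ is small, and uniqueness follows.
\end{proof}

\section{Conclusions}

Theorem~\ref{Thm.main} says that the sink flow between inclined walls recovers from any sufficiently weak planar disturbance, however fast the fluid is withdrawn. This does not conflict with instabilities predicted by parallel-flow calculations. The natural reading is that a wave may grow while it is carried along the channel, but leaves its unstable range of frequencies as the width changes. Accordingly, we expect the constant $C$ to be very large, and $\eps$ very small, at high Reynolds numbers. Step~3 in the proof of Proposition~\ref{Prop.res} gives no information on their size, and it would be interesting to estimate them.

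Several cases remain open. We do not treat diverging flows with an inflection point, flows with backflow, or converging flows in a non-convex sector below the threshold in~(B). Our test function is not suited to profiles close to separation, although we conjecture that Theorem~\ref{Thm.main} holds for every diverging flow. Perturbations of large energy and three-dimensional perturbations are also outside the scope of the method. Lastly, we control the dissipation only with the weight $\min\{r,1\}$, and it is natural to ask whether this weight can be removed in convex sectors.

\end{document}
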